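# Causal Inference with Noncompliance and Arbitrary Interference: How Many Bystanders Must Move?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized encouragement experiments in which every outcome may depend on every assignment in any way. The ordinary direct effect cannot be estimated in this setting. We show that the obstacle disappears once the counterfactual for a unit may also switch a few other units, which we call bystanders. For all bounded potential outcomes, with probability $1-\alpha$, the inverse probability weighted estimate is within $O(\sqrt{\log(1/\alpha)/n})$ of an average effect of reversing a unit's realized assignment together with $O(\log\log n+\log(1/\alpha))$ thinly spread bystanders. No estimator can manage with a smaller order of bystanders. Under noncompliance, monotonicity and one restricted interference condition suffice for the Wald ratio to estimate direct and indirect effects for compliers in a similar sense. All confidence statements hold in finite samples, and none requires a correct network, sparsity or decay of spillovers.

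*Keywords:* arbitrary interference, finite-sample inference, instrumental variables, local average treatment effect, optimal transport.

## 1 Introduction

Most methods for experiments with interference limit how one unit can affect another. They use disjoint groups (Hudgens and Halloran, 2008), an exposure mapping (Aronow and Samii, 2017), an unknown sparse graph (Sävje, Aronow and Hudgens, 2021), or decay with network distance (Leung, 2022). Hoshino and Yanagi (2021), henceforth HY, add noncompliance. They ask which causal parameters can be learned, and with what guarantees, when interference has unknown form. Their answer is based on Wald ratios, and it requires an observed sparse network along which spillovers die out.

Some restriction of this kind appears unavoidable. Suppose that assignments are fair coins and that each outcome is the parity of all the *other* assignments. Nobody's assignment affects their own outcome. Yet in half of all experiments, every outcome equals the unit's own assignment. No procedure can distinguish such data from a perfectly effective treatment.

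This paper determines how far that failure extends. In the example, reversing a unit's assignment together with that of one arbitrary bystander has exactly the effect that the data suggest. We prove that a version of this statement holds for all potential outcomes.

Our first result concerns the intention-to-treat (ITT) analysis. A Hoeffding-type interval, essentially as short as the one used without interference, covers the effect of reversing each unit's realized assignment along with $O(\log\log n)$ bystanders on average (Theorem 4.1). The bystanders are spread so thinly that they rarely include a neighbor in any given sparse network. The order $\log\log n$ is necessary for every estimator (Theorem 4.2).

Our second result concerns compliers. The Wald ratio estimates the local average direct effect (LADE) conditional on the aggregate state of the experiment, at rate $\sqrt{\log n/n}$ (Theorem 4.3). Conditioning on a post-treatment variable normally destroys a causal interpretation. We show that the conditional contrast is nevertheless, up to the same error, an average of complier effects involving $O(\log n)$ bystanders (Theorem 3.1). A variant removes both logarithms (Theorem 4.4). The same results cover indirect effects.

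The choice of bystanders depends on the potential outcomes and cannot be computed from data. When outcomes are insensitive to a few thinly spread bystanders, the choice is immaterial and we recover the ordinary direct effect (Corollary 4.1). In this sense the ordinary effect escapes estimation only when its definition is itself fragile.

**Related literature.** Our complier parameters extend those of Imbens and Angrist (1994), Imai, Jiang and Malani (2021) and HY. The indirect effects follow Hu, Li and Wager (2022). Basse and Airoldi (2018) prove impossibility results under arbitrary interference.

The closest positive results are those of Rosenbaum (2007) and Choi (2021), which also leave interference unrestricted. They compare the experiment with a trial in which nobody is treated, and their estimands contrast the effects of that global change on treated and control units. Ours are averages of unit-level effects of one's own assignment, under counterfactuals that leave almost everyone else untouched. We know of no earlier result of this kind.

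Technically, our work is closest to generalization bounds for uniformly stable algorithms (Feldman and Vondrák, 2019; Bousquet, Klochkov and Zhivotovskiy, 2020). Nguyen-Cung and Nguyen (2026) removed a logarithm from those bounds by counting fixed points of a random map, and we borrow that device. Dewasurendra (2026) gives matching lower tails. These papers assume a stability constant that holds at every sample. We assume none, and therefore need weights that vary with the assignment, in the spirit of Talagrand (1995) and Marton (1996). Our determinant bound is a discrete analogue of the formula of Ramer (1974), and its proof adapts the counting of superstable configurations (Guzmán and Klivans, 2015). The lower bound uses the Poisson representation of Li and El Gamal (2018) and exponential gaps as in Miller, Peng and Xu (2013).

**Paper organization.** Section 2 gives the model. Section 3 defines and interprets the parameters, and Section 4 treats their estimation. Proofs and lemmas are in Appendices A and B.

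## 2 Model

There are $n$ units. Unit $i$ has a binary instrument $Z_i$, a binary treatment $D_i=D_i(\mathbf Z)$ and an outcome $Y_i=Y_i(\mathbf D)\in[0,1]$. This notation builds in the exclusion restriction. Put $y_i(\mathbf z)=Y_i(\mathbf D(\mathbf z))$. We write $y_i(a,x)$ when $z_i=a$ and $\mathbf z_{-i}=x$, and likewise for other functions of $\mathbf z$. The potential treatments and outcomes are fixed, and we call their collection a *schedule*.

**Assumption 2.1 (Design).** The $Z_i$ are independent Bernoulli$(p)$ variables, with $0<p<1$.

Assumption 2.1 is maintained throughout. Let $\mu$ be the law of $\mathbf Z$, and put $q=1-p$ and $v=pq$. The ITT results need nothing else: there the $y_i$ may be any functions into $[0,1]$.

For complier effects, define $C_i(x)=\mathbf 1\{D_i(1,x)=1,\ D_i(0,x)=0\}$.

**Assumption 2.2 (Monotonicity and restricted interference).** If $C_i(x)=0$, then $\mathbf D(z_i=1,\mathbf z_{-i}=x)=\mathbf D(z_i=0,\mathbf z_{-i}=x)$.

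There are thus no defiers, and a noncomplier's instrument changes nobody's treatment. This is HY's monotonicity together with their condition (3.3), which they adopt in their application. A complier's instrument may change any number of treatments, and the functions $Y_i(\cdot)$ are unrestricted.

**Example 2.1.** Let $Y_i=\phi_i(D_i,G(\mathbf D))$, where $G$ is an aggregate with finitely many values. It could be a market price, as in Munro, Kuang and Wager (2025), but we allow any dependence of $G$ on $\mathbf D$. The parity example of Section 1 is the case $\mathbf D=\mathbf Z$, $G=\sum_jD_j \bmod 2$ and $Y_i=(D_i+G)\bmod 2$.

Replacing $Y_i$ by $\sum_{j\in\mathcal E_i}Y_j/\max_l|\mathcal E_l|$, for any chosen sets $\mathcal E_i$, gives another schedule. Its direct effects are HY's indirect effects divided by $\max_l|\mathcal E_l|$. We therefore state results only for direct effects.

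## 3 Identification

### 3.1 Intention-to-treat estimands

An *intervention at* $\mathbf z$ is a family $K=(K_i)$ of distributions on $\{0,1\}^{n-1}$. To evaluate unit $i$, it reverses $z_i$ and replaces $\mathbf z_{-i}$ by a draw $X\sim K_i$. Its average direct effect is

$$
\mathrm{ADE}(K;\mathbf z)=\frac1n\sum_i(2z_i-1)\{y_i(\mathbf z)-\mathbb E_{K_i}\,y_i(1-z_i,X)\}.
$$

Each summand is an outcome with the unit's own instrument on, minus an outcome with it off. Taking $X=\mathbf z_{-i}$ gives the ordinary realized effect, denoted $\mathrm{ADE}(\mathbf z)$.

A unit $j\ne i$ with $X_j\ne z_j$ is a *bystander*. Let $P_{ij}=K_i(X_j\ne z_j)$ and $P_{ii}=0$. We measure the size of $K$ by the Frobenius norm $\|P\|_F$. For any set $F$ of at most $nd$ ordered pairs, the Cauchy–Schwarz inequality gives

$$
\frac1n\sum_{i,j}P_{ij}\le\|P\|_F,\qquad \frac1n\sum_{(i,j)\in F}P_{ij}\le\|P\|_F\sqrt{d/n}. \tag{3.1}
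$$

The first quantity is the average number of bystanders. The second bounds the chance that a bystander is a neighbor, simultaneously for all networks of average degree $d$.

### 3.2 Local average direct effect

The analyst may supply an undirected working network with degrees at most $J-1$. It may be wrong, or empty with $J=1$. Let $I_i(x)\in\{0,1\}$ be a selector that depends only on the instruments of $i$'s working neighbors. The default is $I_i\equiv1$. To condition on an exposure level $t$ in a subpopulation $S_n$, as HY do, take $I_i=\mathbf 1\{i\in S_n,\,T_i=t\}$, where $T_i$ is their instrumental exposure.

Let $\nu$ be a distribution on assignments, such as $\mu$ conditioned on an aggregate. For $a\in\{0,1\}$, define a measure on $\{0,1\}^{n-1}$ by

$$
\nu_i^a(x)=I_i(x)\,C_i(x)\,\nu(a,x)/\Pr(Z_i=a).
$$

Write $|\cdot|$ for total mass, $w_i=\min\{|\nu_i^1|,|\nu_i^0|\}$, and $\bar y_i^a$ for the mean of $y_i(a,\cdot)$ under $\nu_i^a/|\nu_i^a|$. Set

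$$
\mathrm{LADE}(\nu)=\frac{\sum_iw_i(\bar y_i^1-\bar y_i^0)}{\sum_iw_i}.
$$

Terms of zero weight are omitted, and $0/0=0$. For $\nu=\mu$ this is HY's LADE, given their assumption that $\Pr(T_i=t)$ is constant on $S_n$. For other $\nu$ it is only a conditional contrast, because the other units' assignments have different laws under $\nu_i^1$ and $\nu_i^0$.

To interpret it, we pair up assignments. A *matching* for $\nu$ is a family $\Gamma=(\Gamma_i)$ of nonnegative measures on pairs $(x,x')$ whose first marginal is at most $\nu_i^1$ and whose second marginal is at most $\nu_i^0$. Its complier share, slack and effect are

$$
\pi(\Gamma)=\frac1n\sum_i|\Gamma_i|,\qquad u(\Gamma)=\frac1n\sum_i\left(|\nu_i^1|+|\nu_i^0|-2|\Gamma_i|\right),
$$

$$
\tau(\Gamma)=\frac1{n\pi(\Gamma)}\sum_i\sum_{x,x'}\Gamma_i(x,x')\{y_i(1,x)-y_i(0,x')\}.
$$

In every matched pair, $i$ is a complier at both assignments, treated in the first and untreated in the second. Bystanders are now described by $P_{ij}=\Gamma_i(x_j\ne x_j')$, and (3.1) still holds.

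**Proposition 3.1.** *Every matching for $\nu$ satisfies $\pi(\Gamma)\,|\tau(\Gamma)-\mathrm{LADE}(\nu)|\le u(\Gamma)$.*

All matchings with small slack therefore have nearly the same effect. It remains to find one with few bystanders. For $1\le L\le n/J$, put

$$
\gamma=\sqrt{JL/n},\qquad \eta=3\gamma/(2v).
$$

Call $\nu$ *$L$-regular* if its density $f=\nu/\mu$ satisfies two conditions:

- $\mathbb E_\nu\log f\le L$.
- $e^{-\gamma}f(0,x)\le f(1,x)\le e^{\gamma}f(0,x)$ for every $i$ and $x$ with $C_i(x)=0$.

Under perfect compliance the second condition is empty. Conditioning $\mu$ on *any* event of probability at least $e^{-L}$ then gives an $L$-regular distribution.

**Theorem 3.1.** *Every $L$-regular $\nu$ has a matching that never switches a working neighbor and satisfies*

$$
u(\Gamma)\le\eta,\qquad \frac1n\sum_{i,j}P_{ij}\le\frac{12L}{v},\qquad \|P\|_F\le\frac{6JL}{v}.
$$

If $y_i$ depends only on the instruments of $i$ and its working neighbors, each matched contrast is an ordinary direct effect. If the working network omits $nd$ links, a share of at most $6JL\sqrt{d/n}/\{v\pi(\Gamma)\}$ of the matched pairs switch an omitted neighbor. If it is entirely wrong, $\tau(\Gamma)$ is still an average causal effect for compliers, with at most $12L/\{v\pi(\Gamma)\}$ bystanders per pair on average.

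## 4 Estimation and Finite-Sample Theory

### 4.1 Estimators

Let $\xi_i=(Z_i-p)/v$. We use the inverse probability weighted statistics

$$
W^Y=\frac1n\sum_iI_i\,\xi_i\left(Y_i-\tfrac12\right),\qquad W^D=\frac1n\sum_iI_i\,\xi_i\left(D_i-\tfrac12\right),
$$

and the Wald ratio $W^Y/W^D$. Write $\mathbf W(\mathbf z)=(W^Y,W^D)$ for their values at assignment $\mathbf z$. When $I_i\equiv1$ and both arms are nonempty, each differs from the corresponding difference in means by at most $|\bar Z-p|/(2v)$.

### 4.2 Intention-to-treat analysis

Take $I_i\equiv1$. For $\alpha\in(0,1)$, let

$$
\varepsilon=\frac1v\sqrt{\frac{\log(5/\alpha)}{8n}},\qquad R=\frac8v\left\{\log\frac5\alpha+\log\log(8n)\right\}.
$$

**Theorem 4.1.** *For arbitrary functions $y_i:\{0,1\}^n\to[0,1]$, with probability at least $1-\alpha$ there is an intervention $K$ at $\mathbf Z$ such that*

$$
\|P\|_F\le R\qquad\text{and}\qquad |W^Y-\mathrm{ADE}(K;\mathbf Z)|\le\varepsilon .
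$$

Without interference, Hoeffding's inequality gives the same half-width with $2$ in place of $5$. The interval is thus almost unchanged by arbitrary interference. The cost appears in the bystanders instead.

The theorem also bounds the error for the ordinary effect.

**Corollary 4.1.** *On the event of Theorem 4.1,*

$$
|W^Y-\mathrm{ADE}(\mathbf Z)|\le\varepsilon+\theta+R\|B\|_F/n
$$

*for every $\theta\ge0$ and nonnegative matrix $B$ such that, for all $i$ and $x$,*

$$
|y_i(1-Z_i,x)-y_i(1-Z_i,\mathbf Z_{-i})|\le\theta+\sum_{j\ne i}B_{ij}\mathbf 1\{x_j\ne Z_j\}.
$$

Both $\theta$ and $B$ may depend on $\mathbf Z$. For example, suppose that at the realized assignment, each counterfactual outcome is determined to within $\theta$ by the instruments of $d$ other units. Then the error is at most $\varepsilon+\theta+R\sqrt{d/n}$. Those units need not be known or form a fixed network, and no condition is needed around unrealized assignments.

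The number of bystanders cannot be improved. A schedule has *no interference* if each $y_i$ depends only on $z_i$. Its ADE is then a constant.

**Theorem 4.2.** *Let $n$ exceed an absolute constant, and let $k\ge0$. Let $\tilde\tau$ be any estimator that is within $n^{-1/4}$ of the ADE with probability at least $0.9$ under every schedule with no interference. Then there is a schedule with perfect compliance under which, with probability at least*

$$
\tfrac1{10}\min\{1,\ e^{-80(k+1)}\log n\},
$$

*we have $\tilde\tau-\mathrm{ADE}(K;\mathbf Z)>n^{-1/4}$ for every intervention $K$ with at most $k$ bystanders on average.*

Coverage $1-\alpha$ with $\alpha<1/10$ therefore requires

$$
k\ge\tfrac1{80}\log\{\log n/(10\alpha)\}-1 .
$$

This matches the order of $R$. It holds even though the lower bound allows a much longer interval and does not require the bystanders to be spread out.

### 4.3 Local average effects

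When take-up is personalized, as in Kang and Imbens (2016), Theorem 4.1 transfers directly.

**Corollary 4.2.** *Suppose that each $D_i$ is a nondecreasing function of $z_i$ alone, that there is at least one complier, and that $I_i\equiv1$. With probability at least $1-2\alpha$, there is an intervention at $\mathbf Z$ that involves only compliers, has $\|P\|_F\le R$, and whose average effect $\tau$ over the compliers satisfies $|W^Y-\tau W^D|\le3\varepsilon$.*

We now allow spillovers in take-up and general selectors. Let $G$ be any function of $\mathbf D$ with $N_G$ values that we wish to hold fixed. A constant is allowed. Put $h=\gamma/(2vL)$, and define

$$
\nu_{\mathbf Z}(\mathbf z)\ \propto\ \mu(\mathbf z)\,\mathbf 1\{G(\mathbf D(\mathbf z))=G(\mathbf D(\mathbf Z))\}\,\exp\{-\|\mathbf W(\mathbf z)-\mathbf W(\mathbf Z)\|_\infty/h\}.
$$

This is the design conditioned on the realized aggregate state, exactly for $G$ and through a kernel for $\mathbf W$.

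**Theorem 4.3.** *Suppose that Assumption 2.2 holds. Let $L=\log(11N_Gn^2/\alpha)$, and suppose that $JL\le n$. With probability at least $1-\alpha$, the distribution $\nu_{\mathbf Z}$ is $L$-regular, and every matching for it with slack at most $\eta$ satisfies*

$$
|W^D-\pi(\Gamma)|\le\eta,\qquad |W^Y-\tau(\Gamma)W^D|\le2\eta .
$$

*On the same event, $|W^Y-\mathrm{LADE}(\nu_{\mathbf Z})W^D|\le2\eta$.*

The set $\{\tau:|W^Y-\tau W^D|\le2\eta\}$ is thus a confidence set at any instrument strength. It covers both the conditional LADE and the effect of the matching in Theorem 3.1. With bounded $J$ and $N_G$, and $W^D$ bounded away from zero, its length is $O(\sqrt{\log n/n})$ and the matching uses $O(\log n)$ bystanders.

In Example 2.1, every matched pair has the realized value of $G$. Hence $\tau(\Gamma)$ is a convex combination of the partial equilibrium effects $\phi_i(1,G)-\phi_i(0,G)$.

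If we do not insist on holding the aggregate state fixed, the logarithms of $n$ disappear.

**Theorem 4.4.** *Suppose that Assumption 2.2 holds. Fix $\kappa>0$, let $L=\log(3/\alpha)$, and suppose that $JL\le n$. With probability at least $1-\alpha$, either $W^D<\kappa$, or there is an $L$-regular $\nu$ for which every matching with slack at most $\eta$ satisfies*

$$
\pi(\Gamma)\ge\kappa-\eta,\qquad |W^Y/W^D-\tau(\Gamma)|\le2\eta/\kappa .
$$

For bounded $J$, Theorems 3.1 and 4.4 give a root-$n$ guarantee with $O(\log(1/\alpha))$ bystanders. That order is also necessary, as shown at the end of Appendix A.5. There is no conflict with Theorem 4.2, because matched pairs need not contain the realized assignment.

**Remark 4.1 (Failure of Assumption 2.2).** HY's weaker condition, that a noncomplier's instrument does not affect that unit's *own* outcome, would not suffice. Take $p=1/2$ and three equal groups: compliers, never-takers and helpers. Give each never-taker $i$ a helper whose treatment is the parity of the other never-takers' instruments. Let $Y_i$ equal that treatment, and let all other outcomes be zero. The weaker condition holds and complier outcomes are constant, yet $|W^Y/W^D|\to1$ in probability.

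**Remark 4.2 (Dependent instruments).** Suppose that the actual design is pointwise at most $e^r\mu$. Theorems 4.1, 4.3 and 4.4 then remain valid with $\alpha e^{-r}$ in place of $\alpha$ in the definitions of $\varepsilon$, $R$ and $L$. Complete randomization of $np$ units has $r\le\log(n+1)$. Rerandomization with acceptance probability $a$ adds $\log(1/a)$.

**Remark 4.3 (Scope).** The results do not identify the effect of treating everyone. The constants have not been optimized, and the bounds on bystanders are informative only in large experiments. For $p=1/2$, $\alpha=0.05$ and $n=10^6$, Theorem 4.1 gives $\varepsilon\approx0.003$ and $R\approx236$. We do not know whether Corollary 4.2 extends to spillovers in take-up.

## References

Aronow, P. M. and C. Samii (2017). Estimating average causal effects under general interference, with application to a social network experiment. *Annals of Applied Statistics* 11, 1912–1947.

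Basse, G. W. and E. M. Airoldi (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. *Sociological Methodology* 48, 136–151.

Bousquet, O., Y. Klochkov and N. Zhivotovskiy (2020). Sharper bounds for uniformly stable algorithms. *Conference on Learning Theory*.

Choi, D. (2021). New estimands for experiments with strong interference. arXiv:2107.00248.

Dewasurendra, P. (2026). The sharp tail of uniform stability. arXiv:2608.24098.

Feldman, V. and J. Vondrák (2019). High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. *Conference on Learning Theory*.

Guzmán, J. and C. Klivans (2015). Chip-firing and energy minimization on M-matrices. *Journal of Combinatorial Theory A* 132, 14–31.

Hajnal, A. and E. Szemerédi (1970). Proof of a conjecture of P. Erdős. In *Combinatorial Theory and Its Applications II*, 601–623.

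Hoshino, T. and T. Yanagi (2021). Causal inference with noncompliance and unknown interference. arXiv:2108.07455.

Hu, Y., S. Li and S. Wager (2022). Average direct and indirect causal effects under interference. *Biometrika* 109, 1165–1172.

Hudgens, M. G. and M. E. Halloran (2008). Toward causal inference with interference. *Journal of the American Statistical Association* 103, 832–842.

Imai, K., Z. Jiang and A. Malani (2021). Causal inference with interference and noncompliance in two-stage randomized experiments. *Journal of the American Statistical Association* 116, 632–644.

Imbens, G. W. and J. D. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62, 467–475.

Kang, H. and G. Imbens (2016). Peer encouragement designs in causal inference with partial interference and identification of local average network effects. arXiv:1609.04464.

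Leung, M. P. (2022). Causal inference under approximate neighborhood interference. *Econometrica* 90, 267–293.

Li, C. T. and A. El Gamal (2018). Strong functional representation lemma and applications to coding theorems. *IEEE Transactions on Information Theory* 64, 6967–6978.

Marton, K. (1996). A measure concentration inequality for contracting Markov chains. *Geometric and Functional Analysis* 6, 556–571.

Miller, G. L., R. Peng and S. C. Xu (2013). Parallel graph decompositions using random shifts. *Symposium on Parallelism in Algorithms and Architectures*.

Munro, E., X. Kuang and S. Wager (2025). Treatment effects in market equilibrium. arXiv:2109.11647.

Nguyen-Cung, T. and B. T. Nguyen (2026). Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870.

Ramer, R. (1974). On nonlinear transformations of Gaussian measures. *Journal of Functional Analysis* 15, 166–187.

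Rosenbaum, P. R. (2007). Interference between units in randomized experiments. *Journal of the American Statistical Association* 102, 191–200.

Sävje, F., P. M. Aronow and M. G. Hudgens (2021). Average treatment effects in the presence of unknown interference. *Annals of Statistics* 49, 673–701.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8, 171–176.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publications Mathématiques de l'IHÉS* 81, 73–205.

## Appendix A. Proofs

We use two standard results.

- **Minimax theorem** (Sion, 1958). For a continuous function that is convex in a variable ranging over a compact convex set and concave in a variable ranging over a convex set, the minimum and the supremum can be interchanged.
- **Equitable coloring** (Hajnal and Szemerédi, 1970). A graph with degrees at most $J-1$ can be partitioned into $J$ independent sets whose sizes differ by at most one.

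### A.1 Proof of Proposition 3.1

For $V\in\{y,D\}$, let

$$
\Delta^V=\frac1n\sum_i\sum_x\left[\{V_i(1,x)-\tfrac12\}\nu_i^1(x)-\{V_i(0,x)-\tfrac12\}\nu_i^0(x)\right].
$$

Separate the matched mass from the unmatched mass, and use $|V_i-\frac12|\le\frac12$. For every matching, this gives

$$
|\Delta^y-\pi\tau|\le u/2,\qquad |\Delta^D-\pi|\le u/2. \tag{A.1}
$$

The product matching $\Gamma_i^*=\nu_i^1\otimes\nu_i^0/\max\{|\nu_i^1|,|\nu_i^0|\}$ has the largest possible masses, namely $w_i$. It therefore has the smallest slack $u^*$, and its effect is $\tau^*=\mathrm{LADE}(\nu)$. Since $\pi^*-\pi=(u-u^*)/2$ and $|\tau^*|\le1$,

$$
\pi|\tau-\tau^*|\le|\pi\tau-\pi^*\tau^*|+(\pi^*-\pi)\le\frac{u+u^*}2+\frac{u-u^*}2=u.\qquad\square
$$

### A.2 Proof of Theorem 3.1

Partition the units into $J$ pools, each independent in the working network and of size at most $2n/J$. We consider only matchings in which $\Gamma_i$ pairs assignments that agree outside $i$'s pool. They form a compact convex set, and they never switch a working neighbor.

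Let $b=2\gamma$. Let $c$ be a nonnegative matrix with zero diagonal that is block diagonal over the pools, each block having Frobenius norm at most $1/2$. We first show that

$$
\min_\Gamma\Big\{\sum_{i,j}c_{ij}P_{ij}+bn\,u(\Gamma)\Big\}\le3JL/v. \tag{A.2}
$$

**Step 1: duality.** The minimum separates over $i$. Write $x\sim x'$ if $x$ and $x'$ agree outside $i$'s pool, and put $d_i(x,x')=\sum_jc_{ij}\mathbf 1\{x_j\ne x_j'\}$. By linear programming duality, the $i$th minimum equals $\sum_x\{\varphi(x)\nu_i^1(x)-\psi(x)\nu_i^0(x)\}$ for some functions satisfying

$$
\varphi\le b,\qquad \psi\ge-b,\qquad \varphi(x)-\psi(x')\le d_i(x,x')\ \text{ for }x\sim x'.
$$

Define

$$
g_i(x)=I_i(x)\min\Big\{b,\ \min_{x'\sim x}[\psi(x')+d_i(x,x')]\Big\}.
$$

Then $|g_i|\le b$, and $\varphi\le g_i\le\psi$ wherever $I_i=1$. Also $|g_i(x)-g_i(x')|\le d_i(x,x')$ for $x\sim x'$, because $I_i$ depends only on coordinates outside the pool. The $i$th minimum is at most $\sum_xg_i(x)\{\nu_i^1(x)-\nu_i^0(x)\}$.

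**Step 2: noncompliers.** Let $\mu_{-i}$ be the law of $\mathbf Z_{-i}$. Then $\nu_i^a(x)=I_i(x)C_i(x)f(a,x)\mu_{-i}(x)$. We have $\min_af(a,x)\le pf(1,x)+qf(0,x)$, and the right side has mean one. Regularity therefore gives

$$
\sum_x\mu_{-i}(x)\{1-C_i(x)\}\,|f(1,x)-f(0,x)|\le e^\gamma-1\le2\gamma. \tag{A.3}
$$

Since $\mathbb E_\nu[\xi_ig_i]=\sum_x\mu_{-i}(x)g_i(x)\{f(1,x)-f(0,x)\}$, the $i$th minimum is at most $\mathbb E_\nu[\xi_ig_i]+2\gamma b$.

**Step 3: concentration.** Fix a pool $\mathcal P$ and condition on the instruments outside it. Apply Lemma B.2 with the constant matrix equal to half of that pool's block of $c$. This gives

$$
\log\mathbb E_\mu\exp\sum_{i\in\mathcal P}(Z_i-p)g_i\le\tfrac15+|\mathcal P|b^2/8 .
$$

Now use the entropy inequality $\mathbb E_\nu F\le\mathbb E_\nu\log f+\log\mathbb E_\mu e^F$, and sum over the pools. The left side of (A.2) is at most

$$
\frac{J(L+1/5)+nb^2/8}{v}+2\gamma bn=\frac{J(L+1/5)+JL/2}{v}+4JL\le\frac{3JL}{v},
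$$

because $L\ge1$ and $v\le1/4$. This proves (A.2).

**Step 4: one matching for all weights.** The objective in (A.2) is affine in $\Gamma$ and in $c$. By the minimax theorem, a single matching satisfies the bound for all admissible $c$. Maximizing over $c$ gives

$$
\frac12\sum_{\mathcal P}\|P^{\mathcal P}\|_F+2\gamma n\,u(\Gamma)\le\frac{3JL}v,
$$

where $P^{\mathcal P}$ is the block of $P$ on $\mathcal P$. The bounds on $u$ and $\|P\|_F$ follow. Finally,

$$
\frac1n\sum_{i,j}P_{ij}\le\frac1n\sum_{\mathcal P}|\mathcal P|\,\|P^{\mathcal P}\|_F\le\frac{12L}v.\qquad\square
$$

### A.3 Proof of Theorem 4.1

Put $L=\log(5/\alpha)>1$ and $t_0=\sqrt{32L/n}$, so that $nv\varepsilon=nt_0/16$. For two assignments $\mathbf z^1,\mathbf z^0$ with $z_i^1=1$ and $z_i^0=0$, define the symmetric function

$$
a_i(\mathbf z^1,\mathbf z^0)=a_i(\mathbf z^0,\mathbf z^1)=q\,y_i(\mathbf z^1)+p\,y_i(\mathbf z^0)-\tfrac12\in[-\tfrac12,\tfrac12].
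$$

Checking the cases $z_i=1$ and $z_i=0$ separately gives

$$
nv\{W^Y(\mathbf z)-\mathrm{ADE}(K;\mathbf z)\}=\sum_i(z_i-p)\,\mathbb E_{K_i}a_i\big(\mathbf z,(1-z_i,X)\big). \tag{A.4}
$$

Let $\mathcal Z$ be the set of $\mathbf z$ at which $W^Y-\mathrm{ADE}(K;\mathbf z)>\varepsilon$ for every $K$ with $\|P\|_F\le R$. We bound $\mu(\mathcal Z)$.

**Step 1: a certificate at each point.** Fix $\mathbf z\in\mathcal Z$. The minimum of (A.4) over $\|P\|_F\le R$ is attained and exceeds $nt_0/16$. The supremum of $\sum_{i,j}c_{ij}P_{ij}-R\|c\|_F$ over $c\ge0$ is zero if $\|P\|_F\le R$ and infinite otherwise. The minimax theorem therefore provides a nonnegative matrix $c(\mathbf z)$ with zero diagonal such that

$$
\sum_i(z_i-p)g_i(\mathbf z)>nt_0/16+R\lambda(\mathbf z). \tag{A.5}
$$

Here $\lambda(\mathbf z)=\|c(\mathbf z)\|_F$, and $g_i$ is defined by

$$
(z_i-p)g_i(\mathbf z)=\min_{\mathbf z':\,z_i'\ne z_i}\Big[(z_i-p)a_i(\mathbf z,\mathbf z')+\sum_jc_{ij}(\mathbf z)\mathbf 1\{z_j\ne z_j'\}\Big].
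$$

The penalty is nonnegative and vanishes when only coordinate $i$ is reversed. Hence $|g_i|\le1/2$.

Take $\mathbf z,\mathbf z'\in\mathcal Z$ with $z_i=1$ and $z_i'=0$. Use each point as a candidate in the other's minimum. The terms $a_i$ cancel by symmetry, and $p,q\ge v$, so

$$
g_i(\mathbf z)-g_i(\mathbf z')\le\frac1v\sum_j\{c_{ij}(\mathbf z)+c_{ij}(\mathbf z')\}\mathbf 1\{z_j\ne z_j'\}. \tag{A.6}
$$

**Step 2: splitting by scale.** Let $t_s=2^{-s}t_0$. Partition $\mathcal Z$ into

$$
\mathcal Z_0=\{t_0\lambda\le v/4\},\qquad \mathcal Z_s=\{v/8<t_s\lambda\le v/4\}\quad(s\ge1).
$$

By (A.6), Lemma B.2 applies on $\mathcal Z_s$ to $t_sg$ and $t_sc/v$. By (A.5), the exponent in that lemma is at least

$$
t_snt_0/16+t_sR\lambda-nt_s^2/32 .
$$

This is at least $L$ on $\mathcal Z_0$, and at least $vR/8$ on $\mathcal Z_s$ for $s\ge1$. Therefore

$$
\mu(\mathcal Z_0)\le e^{1/5-L},\qquad \mu(\mathcal Z_s)\le e^{1/5-L}/\log(8n).
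$$

Inequality (A.5) also gives $R\lambda<n/2$. If $\mathcal Z_s$ is nonempty and $s\ge1$, then $R\ge8L/v$ implies $2^s<nt_0/(2L)\le\sqrt{8n}$. There are at most $\log(8n)$ such $s$, so $\mu(\mathcal Z)\le2e^{1/5-L}$.

**Step 3: conclusion.** Apply the same argument to $1-y_i$. Outside an event of probability at most $4e^{1/5-L}<\alpha$, some intervention with $\|P\|_F\le R$ has error at most $\varepsilon$, and another has error at least $-\varepsilon$. Such interventions form a convex set, and the error is affine in $K$. A mixture of the two therefore has error in $[-\varepsilon,\varepsilon]$. $\square$

### A.4 Proofs of Corollaries 4.1 and 4.2

For Corollary 4.1,

$$
|\mathrm{ADE}(K;\mathbf Z)-\mathrm{ADE}(\mathbf Z)|\le\theta+\frac1n\sum_{i,j}B_{ij}P_{ij}\le\theta+\frac{R\|B\|_F}n .
$$

For Corollary 4.2, let $\pi$ be the share of compliers. All outcomes are functions of the compliers' instruments alone. Apply Theorem 4.1 to the compliers. With probability at least $1-\alpha$, their contribution to $W^Y$ is within $\varepsilon\sqrt\pi$ of $\pi\tau$.

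Given the compliers' instruments, the other summands of $nW^Y$ are independent and centered, with ranges of length at most $1/(2v)$. The summands of $nW^D$ are also independent with such ranges, and $\mathbb EW^D=\pi$. By Hoeffding's inequality, each of these two remaining errors exceeds $\varepsilon$ with probability at most $2\alpha/5$. Hence $|W^Y-\pi\tau|\le2\varepsilon$ and $|W^D-\pi|\le\varepsilon$ with probability at least $1-2\alpha$. $\square$

### A.5 Proof of Theorem 4.2

We construct a random schedule with $\mathbf D=\mathbf Z$. Put $Q=40(k+1)$ and $\sigma_i=2z_i-1$. Distances between assignments are Hamming distances.

**Step 1: one scale.** Fix $\rho\in(0,1/2]$. Let $(T_m)$ be a unit-rate Poisson process on $(0,\infty)$ with independent uniform marks $V_m\in\{-1,1\}^n$. At assignment $\mathbf z$, give point $m$ the score

$$
T_m\Big/\prod_i(1+\rho\,\sigma_iV_{m,i}).
$$

Let $V(\mathbf z)$ be the mark with the lowest score. Let $H(\mathbf z)$ be the logarithm of the ratio of the second lowest score to the lowest.

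For fixed $\mathbf z$, the mapping theorem shows that the scores form a unit-rate Poisson process whose marks are independent with law $\prod_i(1+\rho\sigma_iV_i)/2$. Hence $H(\mathbf z)$ is standard exponential and independent of $V(\mathbf z)$. The coordinates of $V(\mathbf z)$ are independent, with means $\rho\sigma_i$.

Reversing one instrument changes each log score by at most $\log\{(1+\rho)/(1-\rho)\}\le5\rho/2$. Thus $H$ is $5\rho$-Lipschitz. If different points have the lowest score at assignments $\mathbf z,\mathbf z'$ at distance $d$, then $H(\mathbf z)+H(\mathbf z')\le5\rho d$. It follows that

$$
\Phi_i(\mathbf z)=V_i(\mathbf z)\min\{1,H(\mathbf z)/Q\}
$$

is $(5\rho/Q)$-Lipschitz.

**Step 2: many scales.** Let $M=1+\lfloor\log n/(8\log 2Q)\rfloor$. For $l=1,\dots,M$, put

$$
\omega_l=Q^{1-l}/4,\qquad \rho_l=(2Q)^{l-M}/2,\qquad \delta_l=\omega_l\rho_l .
$$

Then $\delta_{l+1}=2\delta_l$, $\delta_1\ge n^{-1/8}/8$ and $\rho_1\ge n^{-1/8}/2$. Take independent copies $(V_l,H_l,\Phi_l)$ of Step 1 with parameters $\rho_l$. Let $\ell(\mathbf z)$ be the first $l$ with $H_l(\mathbf z)>Q$, or $M$ if there is none. Set

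$$
y_i(\mathbf z)=\tfrac12+\sum_{l\le\ell(\mathbf z)}\omega_l\Phi_{l,i}(\mathbf z)\in[0,1].
$$

Call $\mathbf z$ *good* if, for $\ell=\ell(\mathbf z)$, we have $H_\ell(\mathbf z)>Q+1$ and $H_l(\mathbf z)\le Q-1$ for all $l<\ell$. We claim that for good $\mathbf z$ and any $\mathbf z'$ at distance $d$,

$$
|y_i(\mathbf z)-y_i(\mathbf z')|\le20\,\delta_\ell\,d/Q. \tag{A.7}
$$

Let $m=\min\{\ell,\ell(\mathbf z')\}$. The terms with $l\le m$ differ by at most $\sum_{l\le m}5\delta_ld/Q\le10\delta_\ell d/Q$ in total. If $\ell(\mathbf z')\ne\ell$, the remaining terms total at most $\sum_{l>m}\omega_l\le2\omega_m/Q$. In that case goodness forces $|H_m(\mathbf z)-H_m(\mathbf z')|\ge1$, so $5\rho_md\ge1$. The remaining terms are then at most $10\delta_md/Q$, which proves (A.7).

At a good assignment, every intervention with at most $k$ bystanders on average therefore satisfies $|\mathrm{ADE}(K;\mathbf z)|\le20\delta_\ell(k+1)/Q=\delta_\ell/2$.

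**Step 3: the data imitate no interference.** The gaps $H_l(\mathbf Z)$ are independent standard exponentials, and they are independent of $\mathbf Z$. Hence

$$
\begin{aligned}
\Pr(\mathbf Z\text{ good})&=e^{-2}\{1-(1-e^{1-Q})^M\}\\
&\ge e^{-2}(1-e^{-e})\min\{1,Me^{-Q}\}\ \ge\ \tfrac18\min\{1,e^{-2Q}\log n\}.
\end{aligned}
$$

Condition on gap values that make $\mathbf Z$ good, and put $r_l=\min\{1,H_l/Q\}$, so that $r_\ell=1$. Let $\beta_{li}\sim\mathrm{Bernoulli}(\rho_l)$ and fair signs $\zeta_{li}$ be independent of each other and of $\mathbf Z$. By Step 1, the conditional law of $(\mathbf Z,\mathbf Y)$ is the same as under the random schedule

$$
y_i^\circ(z_i)=\tfrac12+\sum_{l\le\ell}\omega_lr_l\{\beta_{li}\sigma_i+(1-\beta_{li})\zeta_{li}\}.
$$

This schedule has no interference, and its ADE is at least $2\omega_\ell\,n^{-1}\sum_i\beta_{\ell i}$. By Chebyshev's inequality, that is at least $\delta_\ell$ except with probability $4/(n\rho_\ell)$, which is at most $0.1$ for large $n$. The hypothesis on $\tilde\tau$ then gives $\tilde\tau\ge\delta_\ell-n^{-1/4}$ with conditional probability at least $0.8$.

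On that event, Step 2 gives $\tilde\tau-\mathrm{ADE}(K;\mathbf Z)\ge\delta_\ell/2-n^{-1/4}$ for all the stated $K$. This exceeds $n^{-1/4}$ for large $n$. The claimed probability bound thus holds on average over the random schedule, and hence for some fixed schedule. $\square$

**Lower bound for matchings.** Repeat the construction with $M=1$, so that $\delta_1=1/8$. Each $y_i$ is now $(5\delta_1/Q)$-Lipschitz everywhere. Every matching with at most $k$ bystanders per pair on average therefore has $|\tau(\Gamma)|\le1/64$. The imitation argument of Step 3 applies on the event $H_1(\mathbf Z)>Q$, which has probability $e^{-Q}$. For large $n$ and some schedule, $\tilde\tau$ thus exceeds all such effects by more than $1/10$ with probability at least $0.8e^{-40(k+1)}$.

### A.6 Proofs of Theorems 4.3 and 4.4

All distances in $\mathbb R^2$ are in the maximum norm. We begin with two facts.

**Fact 1.** *If $\nu$ is $L$-regular and a matching for it has slack at most $\eta$, then $\|\mathbb E_\nu\mathbf W-(\pi\tau,\pi)\|_\infty\le2\eta/3$.*

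The complier terms of $\mathbb E_\nu\mathbf W$ add up to $(\Delta^y,\Delta^D)$ from Appendix A.1. If $C_i(x)=0$, Assumption 2.2 shows that $y_i$ and $D_i$ agree at $(1,x)$ and $(0,x)$. By (A.3), those terms contribute at most $\gamma\le\eta/6$ in absolute value. Combining this with (A.1) proves the fact.

**Fact 2.** *For a nonempty closed set $\mathcal B\subset\mathbb R^2$ and a value $g$ of $G$, let*

$$
\nu(\mathbf z)=\mathcal N^{-1}\mu(\mathbf z)\,\mathbf 1\{G=g\}\exp\{-\mathrm{dist}(\mathbf W(\mathbf z),\mathcal B)/h\}.
$$

*If the normalizing constant satisfies $\mathcal N\ge e^{-L}$, then $\nu$ is $L$-regular and $\mathbb E_\nu\,\mathrm{dist}(\mathbf W,\mathcal B)\le\eta/3$.*

We have

$$
\mathbb E_\nu\log f+\mathbb E_\nu\,\mathrm{dist}(\mathbf W,\mathcal B)/h=-\log\mathcal N\le L .
$$

Both terms on the left are nonnegative, and $hL=\eta/3$. It remains to check the ratio condition. Reversing a noncomplier's instrument leaves $\mathbf D$, $\mathbf Y$ and $G$ unchanged. It changes one weight $\xi_i$ and at most $J-1$ selectors. Each coordinate of $\mathbf W$ therefore moves by at most $J/(2nv)=\gamma h$, as required.

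**Proof of Theorem 4.3.** Each coordinate of $\mathbf W$ lies in an interval of length $1/v=2h\sqrt{nL/J}\le2nh$. Partition the assignments into at most $4N_Gn^2$ cells, on each of which $G$ is constant and $\mathbf W$ has diameter at most $h$.

The normalizing constant of $\nu_{\mathbf Z}$ is at least $e^{-1}$ times the probability of the cell containing $\mathbf Z$. It therefore falls below $e^{-L}$ with probability at most $4N_Gn^2e^{1-L}\le\alpha$.

Outside that event, apply Fact 2 with $\mathcal B=\{\mathbf W(\mathbf Z)\}$, and then Fact 1. Together they give

$$
\|\mathbf W(\mathbf Z)-(\pi\tau,\pi)\|_\infty\le\eta .
$$

Since $|\tau|\le1$, the two stated inequalities follow. The product matching has the smallest slack, which is at most $\eta$ by Theorem 3.1. Its effect is $\mathrm{LADE}(\nu_{\mathbf Z})$, and this proves the last claim. $\square$

**Proof of Theorem 4.4.** Take $G$ constant. For real $\theta$, define the closed convex sets

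$$
\mathcal B_\theta^\pm=\{(t^Y,t^D):\ t^D\ge\kappa,\ \pm(t^Y-\theta t^D)\ge0\},
$$

and write $\hat\theta=W^Y/W^D$.

Consider the assignments $\mathbf z$ with $W^D(\mathbf z)\ge\kappa$ and $\mu(\mathbf W\in\mathcal B^+_{\hat\theta(\mathbf z)})<e^{-L}$. All of them lie in $\{\mathbf W\in\mathcal B_\theta^+\}$, where $\theta$ is the smallest value of $\hat\theta$ among them. Their total probability is therefore below $e^{-L}$. The same holds for $\mathcal B^-$, using the largest value. With probability at least $1-\alpha$, either $W^D<\kappa$ or both sets $\{\mathbf W\in\mathcal B^\pm_{\hat\theta}\}$ have measure at least $e^{-L}$.

In the second case, Fact 2 and Jensen's inequality give $L$-regular distributions $\nu^\pm$ whose means of $\mathbf W$ are within $\eta/3$ of points $t^\pm\in\mathcal B_{\hat\theta}^\pm$. Some convex combination $t$ of $t^+$ and $t^-$ satisfies $t^Y=\hat\theta t^D$ and $t^D\ge\kappa$.

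Let $\nu$ be the same mixture of $\nu^+$ and $\nu^-$. It is $L$-regular, because both defining conditions are convex. Fact 1 gives $\|t-(\pi\tau,\pi)\|_\infty\le\eta$. Hence $\pi\ge\kappa-\eta$ and

$$
\kappa|\hat\theta-\tau|\le|t^Y-\tau t^D|\le2\eta.\qquad\square
$$

## Appendix B. Lemmas

**Lemma B.1.** *Let $B$ be a nonnegative $n\times n$ matrix with spectral radius below one, and let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. With probability at least $\det(\mathrm{Id}-B)$, every nonempty $S\subseteq\{1,\dots,n\}$ contains an $i$ with $U_i>\sum_{j\in S}B_{ij}$.*

*Proof.* Put $A=\mathrm{Id}-B$, so that $A^{-1}=\sum_{m\ge0}B^m$ is nonnegative. Fix $x\in\mathbb R^n$, and consider the integer vectors $k$ with $Ak<x$ in every coordinate. This set is nonempty: round $-tA^{-1}\mathbf 1$ for large $t$. It is bounded above by $A^{-1}x$. Choose an element $k$ with the largest coordinate sum, and put $u=x-Ak>0$.

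For nonempty $S$, the vector $k+\mathbf 1_S$ is not in the set. Some $i$ therefore satisfies

$$
u_i\le\mathbf 1\{i\in S\}-\sum_{j\in S}B_{ij}.
$$

Since $u_i>0$, this $i$ belongs to $S$. Taking singletons shows that $u\in(0,1]^n$.

Let $\mathcal U$ be the set of $u\in(0,1]^n$ for which every nonempty $S$ contains an $i$ with $1-u_i\ge\sum_{j\in S}B_{ij}$. We have shown that the translates of $\mathcal U$ by the lattice $A\mathbb Z^n$ cover $\mathbb R^n$. Its volume is therefore at least $\det A$. Substitute $U_i=1-u_i$ and note that ties have probability zero. $\square$

**Lemma B.2.** *Let $\mathcal Z\subseteq\{0,1\}^n$. For each $\mathbf z\in\mathcal Z$, let $g(\mathbf z)\in\mathbb R^n$, and let $c(\mathbf z)$ be a nonnegative matrix with zero diagonal and $\|c(\mathbf z)\|_F\le1/4$. Suppose that*

$$
g_i(\mathbf z)-g_i(\mathbf z')\le\sum_j\{c_{ij}(\mathbf z)+c_{ij}(\mathbf z')\}\mathbf 1\{z_j\ne z_j'\}
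$$

*whenever $\mathbf z,\mathbf z'\in\mathcal Z$, $z_i=1$ and $z_i'=0$. Then*

$$
\sum_{\mathbf z\in\mathcal Z}\mu(\mathbf z)\exp\sum_i\Big\{(z_i-p)g_i(\mathbf z)-\frac{g_i(\mathbf z)^2}8\Big\}\le e^{1/5}.
$$

*Proof.* Let $\Lambda_1,\dots,\Lambda_n$ be independent with distribution function $F(t)=pe^t/(q+pe^t)$. Call $\mathbf z\in\mathcal Z$ *consistent* if $z_i=\mathbf 1\{\Lambda_i\le g_i(\mathbf z)\}$ for all $i$. By Hoeffding's lemma, $\log(q+pe^t)\le pt+t^2/8$. Hence

$$
\Pr(\mathbf z\text{ consistent})=\mu(\mathbf z)\prod_i\frac{e^{z_ig_i(\mathbf z)}}{q+pe^{g_i(\mathbf z)}}\ge\mu(\mathbf z)\exp\sum_i\Big\{(z_i-p)g_i(\mathbf z)-\frac{g_i(\mathbf z)^2}8\Big\}. \tag{B.1}
$$

Define the margins $m_i(\mathbf z)=|g_i(\mathbf z)-\Lambda_i|$. Call a consistent $\mathbf z$ *robust* if

$$
\sum_{i\in S}m_i(\mathbf z)>\sum_{i,j\in S}c_{ij}(\mathbf z)\qquad\text{for every nonempty }S. \tag{B.2}
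$$

*At most one assignment is robust.* Suppose that $\mathbf z\ne\mathbf z'$ are consistent, and let $S$ be the set where they differ. For $i\in S$, the variable $\Lambda_i$ lies between $g_i(\mathbf z)$ and $g_i(\mathbf z')$, and the larger of the two belongs to the assignment whose $i$th coordinate is one. The hypothesis gives

$$
m_i(\mathbf z)+m_i(\mathbf z')\le\sum_{j\in S}\{c_{ij}(\mathbf z)+c_{ij}(\mathbf z')\}.
$$

Summing over $i\in S$ shows that (B.2) fails for at least one of them.

*A consistent assignment is likely to be robust.* Condition on $\mathbf z$ being consistent. The margins are then independent. Both $\log F$ and $\log(1-F)$ are 1-Lipschitz, so each margin exceeds $t$ with probability at least $e^{-t}\ge1-t$. The margins therefore stochastically dominate independent uniforms on $[0,1]$.

Suppose that (B.2) fails, and take a minimal violating set $S$. Comparing it with $S\setminus\{i\}$ gives $m_i\le\sum_{j\in S}B_{ij}$ for every $i\in S$, where $B=c(\mathbf z)+c(\mathbf z)^\top$. By Lemma B.1, the conditional probability that $\mathbf z$ is robust is at least $\det(\mathrm{Id}-B)$. Since $\operatorname{tr}B=0$ and $\|B\|_F\le1/2$,

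$$
-\log\det(\mathrm{Id}-B)=\sum_{m\ge2}\frac{\operatorname{tr}B^m}{m}\le\sum_{m\ge2}\frac{2^{-m}}m=\log2-\frac12<\frac15 .
$$

Combining the two statements,

$$
e^{-1/5}\sum_{\mathbf z\in\mathcal Z}\Pr(\mathbf z\text{ consistent})\le\sum_{\mathbf z\in\mathcal Z}\Pr(\mathbf z\text{ robust})\le1 .
$$

The lemma now follows from (B.1). $\square$
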